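\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,setspace}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\state}{\boldsymbol{\omega}}
\newcommand{\act}{\mathbf{a}}
\newcommand{\mess}{\mathbf{m}}
\newcommand{\err}{\mathbf{e}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Why the Sender's Priorities Set the Agenda:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a receiver can act on only a few summaries of a multidimensional state, the sender's priorities determine which summaries can be communicated. \citet{LR} establish this by characterizing all equilibria of a linear communication game. We give a short proof of their characterization in full generality. We take principal components separately along the directions in which the receiver acts and along those in which he does not. The two groups form a sender perspective once they are uncorrelated with each other, and this is the receiver's first-order condition.
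\end{abstract}

\onehalfspacing

\section{Introduction}

A listener who is short of time must settle for a few summary figures. The person who supplies them may share his goal and still disagree with him about which mistakes are costly. Which figures can she report honestly?

\citet{LR}, henceforth LR, answer this question for quadratic losses and linear decision rules. They define a \emph{sender perspective} to be a coordinate system in which the state's coordinates are uncorrelated and the sender's loss has no cross terms. Their main result, Proposition~1, says that the equilibrium outcomes are exactly those in which the receiver matches $k$ coordinates of such a system and ignores the others.

This paper gives a simpler proof of that result. The idea is to build the perspective before asking whether play is an equilibrium. \emph{Any} decision rule splits the action space into the directions the receiver uses and the directions that the sender's loss separates from them. Choose uncorrelated coordinates within each of these two pieces. The sender then reports the first group of coordinates, and the second group is the error. After rescaling, only one part of the definition of a sender perspective is missing: the two groups must be uncorrelated with each other. But a receiver who minimizes a quadratic loss always leaves an error that is uncorrelated with his information.

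The complete proof takes about a page and opens Appendix~\ref{sec:proofs}. It uses one least-squares calculation and the existence of principal components. It needs no projection matrices, traces, matrix square roots, commutation relations, or invariant subspaces, and it makes no genericity assumption. We also give brief derivations of LR's payoff formulas and of their ranking of senders.

\paragraph{Related literature.}
The model and all three propositions below are due to LR, who work in the cheap-talk tradition of \citet{CS}. Our contribution is the argument. \citet{BiH} earlier characterized the equilibrium linear scores of a Gaussian common-interest game with one-dimensional messages.

When both losses are Euclidean, equilibria correspond to the full-rank critical points of a linear autoencoder. \citet{BH} identify these with sets of principal components. \citet{BL} simplify that proof, and \citet{Kunin} extend the result to regularized losses. Section~\ref{sec:disc} compares our argument with this line of work and with LR's.

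Our ingredients are classical. The fact that a projection uncorrelated with its residual must be onto a principal subspace underlies the theory of self-consistency \citep{HS,TLF,TF}. Diagonalizing a form inside a trial subspace, without knowing that the subspace is invariant, is the Rayleigh--Ritz procedure \citep{Parlett}. We apply that procedure on both sides of the receiver's rule, in the sender's geometry, so that its output can be checked directly against LR's definition.

\section{The game}\label{sec:model}

The state $\state$ is a random vector in $\real^n$ with mean zero and a finite, positive definite covariance matrix $V$. A sender (she) sees the state and sends a message in $\real^k$, where $0<k<n$. Her strategy is any map $C:\real^n\to\real^k$. The strategy of the receiver (he) is an $n\times k$ matrix $D$ of rank $k$. The message is $\mess=C(\state)$, the action is $\act=D\mess$, and the \textbf{error} is $\err=\state-\act$. Bold letters denote random variables. Payoffs are
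\[
\mathbf u_S=\state^\top S\state-\err^\top S\err
\qquad\text{and}\qquad
\mathbf u_R=\state^\top R\state-\err^\top R\err,
\]
where $S$ and $R$ are symmetric and positive definite.

A profile $(C,D)$ is an \textbf{equilibrium} if
\begin{align}
&C(\omega)\text{ minimizes }(\omega-Dm)^\top S(\omega-Dm)\text{ over }m\in\real^k,\text{ for all }\omega\in\real^n;\tag{S}\label{S}\\
&D\text{ minimizes }\E\big[(\state-\tilde D\mess)^\top R(\state-\tilde D\mess)\big]\text{ over rank-$k$ matrices }\tilde D.\tag{R}\label{R}
\end{align}
Two profiles are \textbf{equivalent} if $(\state,\act)$ has the same law under both.

\section{A two-product example}\label{sec:example}

LR's budgeting example shows the argument at its smallest. Let $n=2$, $k=1$, $V=I$, and $x^\top Sx=3x_1^2+2x_1x_2+3x_2^2$. Suppose the receiver uses $D=(1,t)^\top$, so that he gives $t$ dollars to the second product for each dollar he gives to the first. Completing the square yields
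\[
x^\top Sx=\frac{\big[(3+t)x_1+(1+3t)x_2\big]^2+8\,\big[x_2-tx_1\big]^2}{3+2t+3t^2}.
\]
Thus, for every $t$, the sender's loss separates into two issues. Her message controls the first and has no effect on the second. She therefore reports a multiple of $(3+t)\state_1+(1+3t)\state_2$, and the error is proportional to $\state_2-t\state_1$.

These two variables have covariance $1-t^2$. The receiver is content with his rule exactly when the covariance vanishes, that is, when $t=\pm1$. The same condition makes the two issues, once rescaled, a sender perspective. They are then the total budget and the difference between the budgets.

\section{Why does the sender's perspective emerge?}\label{sec:char}

For an $n\times n$ matrix $P=[p_1,\dots,p_n]$ and $x\in\real^n$, write $x^P_i=p_i\cdot x$ and $x^P=P^\top x$. The matrix $P$ is a \textbf{perspective} if $\state^P_1,\dots,\state^P_n$ are pairwise uncorrelated and have unit variance. This says $P^\top VP=I$, so $P$ is invertible. A perspective is an \textbf{$S$-perspective} if there are weights $\sigma_1,\dots,\sigma_n>0$ with
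\[
x^\top Sx=\sum_{i=1}^n\sigma_i\,(x^P_i)^2\qquad\text{for all }x\in\real^n.
\]
A profile $(C,D)$ \textbf{communicates} $P$ if, for all $\omega\in\real^n$ and $m\in\real^k$,\footnote{LR impose the second identity at $m=C(\omega)$. This is the same requirement, because the first identity makes $C$ onto.}
\[
C(\omega)=(\omega^P_1,\dots,\omega^P_k)
\qquad\text{and}\qquad
(Dm)^P=(m_1,\dots,m_k,0,\dots,0).
\]
Since $P$ is invertible, exactly one profile does so.

\begin{proposition}[LR, Proposition 1]\label{prop:char}\
\begin{enumerate}[(i)]
\item If a profile communicates an $S$-perspective, then it is an equilibrium.
\item For each equilibrium, some equivalent profile communicates an $S$-perspective.
\end{enumerate}
\end{proposition}

Part (i) is a direct check. For part (ii), the example has already done most of the work. Completing the square becomes, in general, splitting $\real^n$ into the range of $D$ and its orthogonal complement under the inner product $x^\top Sy$. Any orthonormal bases of these two pieces make the sender's loss separable. The only new feature is that a piece may have several dimensions, and we use this freedom to make its coordinates uncorrelated. The receiver's optimality then removes the correlations between the pieces.

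\section{What is a conversation worth?}\label{sec:payoffs}

The receiver's first-order condition also gives the payoffs. Define $R$-perspectives as above, with $R$ in place of $S$. For perspectives $P$ and $Q$, let $M(P,Q)$ be the matrix with entries $M_{ij}(P,Q)=(\E[\state^P_i\state^Q_j])^2$.

\begin{proposition}[LR, Proposition 2]\label{prop:pay}
Let $P$ be an $S$-perspective with weights $\sigma$, and let $Q$ be an $R$-perspective with weights $\rho$. The equilibrium that communicates $P$ yields
\[
\E[\mathbf u_S]=\sum_{i\le k}\sigma_i
\qquad\text{and}\qquad
\E[\mathbf u_R]=\sum_{i\le k}\sum_{j=1}^n M_{ij}(P,Q)\,\rho_j .
\]
\end{proposition}

LR use these formulas to compare senders. Say a sender's perspective is \textbf{unique} if it is determined up to the order and signs of its columns.

\begin{proposition}[LR, Proposition 4]\label{prop:rank}
Fix a perspective $Q$, and let $S_1$ and $S_2$ have unique perspectives $P_1$ and $P_2$. The following are equivalent.
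\begin{enumerate}[(i)]
\item For every $R$ with perspective $Q$, the receiver's best equilibrium payoff is weakly higher with $S_1$ than with $S_2$.
\item For every $R$ with perspective $Q$, his worst equilibrium payoff is weakly lower with $S_1$ than with $S_2$.
\item Each average of $k$ distinct rows of $M(P_2,Q)$ is a convex combination of averages of $k$ distinct rows of $M(P_1,Q)$.
\end{enumerate}
\end{proposition}

The reason is that adding a constant to all of the receiver's weights shifts all of his equilibrium payoffs equally. Positive and negative weights therefore rank senders in the same way, and negating the weights exchanges best and worst equilibria. Our proof is the standard support-function argument. LR note the connection of this result to the work of \citet{MMS} on matrix majorization.

\section{What did we do without?}\label{sec:disc}

\paragraph{The action matrix.}
LR study the matrix $A=DC$ through four lemmas. They show that the sender's optimality makes $A$ an orthogonal projection for $S$. They express payoffs as traces, and differentiate to show that the receiver's optimality makes $A$ an orthogonal projection for $V^{-1}$. They then change variables by $\sqrt V$, prove that two symmetric matrices commute, diagonalize them simultaneously, and change variables back. We never form $A$. The receiver's condition is used in the form in which it arises, as a statement that certain variables are uncorrelated, which is also the form in which a perspective is defined.

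\paragraph{Invariant subspaces.}
\citet[Theorems 1--4]{BL} solve for the best replies, combine them to show that a projection commutes with the covariance matrix, and deduce that the decoder's range is invariant. Their argument can be adapted to LR's game. One solves for $C$, substitutes into the receiver's condition, finds that $VS$ preserves the range of $D$, deduces the same for a suitable complement, and translates eigenvectors of $VS$ into a perspective. Those steps serve to justify restricting an operator to a subspace before diagonalizing it. A bilinear form can be restricted to any subspace, so by diagonalizing the covariance as a form we skip them.

\paragraph{Extra assumptions.}
Equal weights need no separate treatment, because the perspective is built from the equilibrium and is never matched against an eigenbasis fixed in advance. The distribution of the state matters only through its second moments. The matrix $R$ drops out in the first paragraph of the proof, which is why the receiver's priorities do not affect the agenda.

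\appendix
\newpage

\section{Proof of the Characterization}\label{sec:proofs}

Let $\ip xy=x^\top Sy$. Orthogonality and length refer to this inner product. We use the spectral theorem: a symmetric bilinear form on a finite-dimensional real inner product space is diagonal in some orthonormal basis. For the form $\E[\ip x\state\ip y\state]$, it gives the existence of principal components:\footnote{Here is a direct proof. Let $b$ maximize $\E[\ip b\state^2]$ among unit vectors of the subspace. If $c$ is a unit vector of the subspace orthogonal to $b$, differentiating along $b\cos\theta+c\sin\theta$ at $\theta=0$ gives $\E[\ip b\state\ip c\state]=0$. Repeat within the part of the subspace orthogonal to $b$.}
\begin{quote}
(PC) \emph{Every subspace of $\real^n$ has an orthonormal basis $(b_i)$ for which the variables $\ip{b_i}{\state}$ are pairwise uncorrelated.}
\end{quote}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
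Consider a profile with $C$ linear. Replacing $D$ by $D+tH$ changes the receiver's expected loss by
\[
-2t\,\E[\err^\top RH\mess]+t^2\,\E[(H\mess)^\top R(H\mess)].
\]
The second term is nonnegative, and $D+tH$ has rank $k$ for small $|t|$. So $D$ is optimal if and only if $\E[\err^\top RH\mess]=0$ for every $H$. Since $RH$ ranges over all $n\times k$ matrices,
\begin{equation}\label{foc}
\text{\eqref{R} holds}\iff \E[\err\,\mess^\top]=0.
\end{equation}

\emph{Part (i).} Let $(C,D)$ communicate an $S$-perspective $P$. In state $\omega$, message $m$ costs the sender
\[
\sum_{i\le k}\sigma_i(\omega^P_i-m_i)^2+\sum_{j>k}\sigma_j(\omega^P_j)^2,
\]
so \eqref{S} holds. The vector $\err^P=(0,\dots,0,\state^P_{k+1},\dots,\state^P_n)$, and hence $\err$, is uncorrelated with $\mess=(\state^P_1,\dots,\state^P_k)$. So \eqref{R} holds by \eqref{foc}.

\emph{Part (ii).} Let $(C,D)$ be an equilibrium. Use (PC) to choose a basis $b_1,\dots,b_k$ of the range of $D$ and a basis $b_{k+1},\dots,b_n$ of its orthogonal complement. Put $\z_i=\ip{b_i}\state$. By \eqref{S}, the action is the point in the range of $D$ nearest to the state, so in every state
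\[
D\mess=\sum_{i\le k}\z_ib_i
\qquad\text{and}\qquad
\err=\sum_{j>k}\z_jb_j.
\]
As $D$ is injective, $C$ is linear, and \eqref{foc} applies. For $i\le k<j$, it shows that $\z_i=\ip{b_i}{D\mess}$ and $\z_j=\ip{b_j}{\err}$ are uncorrelated. All other pairs are uncorrelated by (PC).

It remains to rescale. Let $\sigma_i=\E[\z_i^2]$, which is positive because $V$ is positive definite, and let $p_i=Sb_i/\sqrt{\sigma_i}$, so that $x^P_i=\ip{b_i}x/\sqrt{\sigma_i}$. The variables $\state^P_i=\z_i/\sqrt{\sigma_i}$ are uncorrelated with unit variance, and
\[
x^\top Sx=\sum_i\ip{b_i}x^2=\sum_i\sigma_i(x^P_i)^2 .
\]
Thus $P$ is an $S$-perspective. Finally, $\act^P=(\state^P_1,\dots,\state^P_k,0,\dots,0)$, so in every state the action is the same as under the profile that communicates $P$.
\end{proof}

\section{Proofs of the Payoff Results}

\begin{proof}[Proof of Proposition~\ref{prop:pay}]
We have $\state=\act+\err$, and the two terms are uncorrelated by \eqref{foc}. Hence
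\[
\E[\mathbf u_S]=\E[\act^\top S\act]=\sum_{i\le k}\sigma_i
\qquad\text{and}\qquad
\E[\mathbf u_R]=\E[\act^\top R\act]=\sum_j\rho_j\,\E[(\act^Q_j)^2].
\]
Each $\act^Q_j$ is a linear combination of the uncorrelated, unit-variance variables $\state^P_1,\dots,\state^P_k$. Its coefficients are $\E[\state^P_i\act^Q_j]$, which equal $\E[\state^P_i\state^Q_j]$ by \eqref{foc}. So $\E[(\act^Q_j)^2]=\sum_{i\le k}M_{ij}(P,Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Let $K_\ell$ be the set of sums of $k$ distinct rows of $M(P_\ell,Q)$, and let $h_\ell(x)=\max_{y\in K_\ell}y\cdot x$. The loss matrices with perspective $Q$ are $Q\operatorname{diag}(\rho)Q^\top$ for $\rho\in\real^n_{++}$. By uniqueness and Propositions~\ref{prop:char} and~\ref{prop:pay}, the receiver's best and worst equilibrium payoffs with $S_\ell$ are $h_\ell(\rho)$ and $-h_\ell(-\rho)$. So (i) says that $h_1\ge h_2$ on $\real^n_{++}$, and (ii) says that $h_1\ge h_2$ on $-\real^n_{++}$.

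Each row of $M(P_\ell,Q)$ sums to one, because $\state^{P_\ell}_i$ is a unit-variance linear combination of the uncorrelated, unit-variance variables $\state^Q_j$. Thus adding $c$ to every coordinate of $x$ adds $ck$ to both $h_1(x)$ and $h_2(x)$. Such a shift can move any $x$ into either orthant, so each of (i) and (ii) is equivalent to $h_1\ge h_2$ on all of $\real^n$. By the separating hyperplane theorem, this holds if and only if $K_2$ lies in the convex hull of $K_1$. Dividing by $k$ gives (iii).
\end{proof}

\end{document}
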